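\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Bergman kernel asymptotics up to the Bochner radius]{Off-diagonal asymptotics of analytic Bergman kernels up to the Bochner radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bergman kernel of a high power of a real analytic positive line bundle is known to have an expansion, with exponentially small error, in some small neighborhood of the diagonal. We replace this neighborhood by an explicit one. The expansion holds wherever Calabi's diastasis is less than $\rho$, provided the diastasis balls of radius at most $\rho$ are star-shaped in Bochner coordinates. This condition is optimal, in the sense that it is necessary and sufficient for the expansion to persist under small analytic perturbations of the metric. In particular, the expansion can fail in a region where the phase and all the coefficients are holomorphic. We also treat metrics that are analytic only on an open set, and we obtain asymptotics at all pairs of points for an explicit family of non-flat metrics on abelian varieties.
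\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected complex manifold of dimension $n$, and $(L,h)$ is a positive Hermitian holomorphic line bundle on it. A local holomorphic frame $e_L$ determines a potential $\phi=-\log|e_L|^2$ of the K\"ahler form $\omega=\frac i2\partial\dbar\phi$. We give sections of $L^k$ the $L^2$ product $(\cdot,\cdot)$ defined by $h^k$ and $dV=\omega^n/n!$. The orthogonal projection $\Pi_k$ onto $H^0(M,L^k)$ is represented by the \emph{Bergman kernel} $K_k(x,y)\in L_x^k\otimes\bar L_y^k$. Pointwise norms $|\cdot|$ are those induced by $h$. On subsets of $M\times M$, the word \emph{holomorphic} means holomorphic in $(x,\bar y)$.

Suppose that $\phi$ is real analytic, with polarization $\psi(x,\bar y)$. Near the diagonal we put
\begin{equation}\label{ED}
E(x,y)=e^{\psi(x,\bar y)}e_L(x)\otimes\overline{e_L(y)},\qquad D=-\log|E|^2,\qquad K_k=\Big(\frac k\pi\Big)^nE^k\,a_k .
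\end{equation}
The section $E$ does not depend on the frame. The function $D(x,y)=\phi(x)+\phi(y)-2\Real\psi(x,\bar y)$ is Calabi's \emph{diastasis} \cite{Cal}, and $a_k$ is a holomorphic function. We use \eqref{ED} on every domain to which $E$ extends holomorphically without zeros.

By Zelditch \cite{Ze1} and Catlin \cite{Ca}, $a_k\sim1+b_1/k+b_2/k^2+\cdots$ on the diagonal. Hezari, Lu and Xu \cite{HLX} extended this expansion to distance $\delta k^{-1/4}$ from the diagonal, with remainders $C^NN!^2k^{-N}$. Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV} and Deleporte \cite{De} then reached a neighborhood independent of $k$; other proofs are given in \cite{Cha,HX,DHS}. In the form of \cite[Theorem 1.2]{HX}, their result says that if $h$ is real analytic near $p$, then on some neighborhood of $(p,p)$ the $b_j$ are holomorphic and
\begin{equation}\label{AE}
\Big|a_k-\sum_{j=0}^{N-1}\frac{b_j}{k^j}\Big|\le\frac{C^{N+1}N!}{k^N}\qquad\text{for all }k\ge1,\ N\ge0 .
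\end{equation}
Note that \eqref{AE} implies $|b_j|\le C^{j+1}j!$. We say that $K_k$ has an \emph{analytic expansion} on an open set $X\subset M\times M$ if $E$ and the $b_j$ extend holomorphically to $X$, $E$ has no zeros there, and \eqref{AE} holds on each compact subset of $X$, with $C$ depending on the subset.

These works leave the size of the neighborhood unspecified. Asymptotics at larger distances are available in the presence of symmetry, as for flat and complex hyperbolic metrics \cite{Sun1,Sun2} or along real orbits of toric manifolds \cite{Ze2}. Zelditch \cite{Ze2} posed the problem of finding the exponential rate of decay of $K_k$ off the diagonal. He suggested that the limit of $\frac1k\log|K_k|$, which is $-D/2$ near the diagonal, might exist as far as the potential can be analytically continued. Our aim is to identify the geometric quantity that governs the range of the expansion. It plays the part that the injectivity radius plays for the heat kernel.

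The \emph{Bochner coordinates} \cite{Boc} centered at $y$ are the components of the holomorphic map
\[
x\longmapsto\beta_y(x)=-\dbar_yD(x,y)=\sum_j\big(\psi_{\bar j}(x,\bar y)-\psi_{\bar j}(y,\bar y)\big)\,d\bar y_j\in T_y^{*0,1}M .
\]

\begin{defn}\label{Tube}
Let $h$ be real analytic and $0<\rho\le\infty$. A \emph{tube of radius $\rho$} is a connected symmetric open neighborhood $\Omega_\rho$ of the diagonal to which $E$ extends holomorphically without zeros, such that $D<\rho$ on $\Omega_\rho$ and $\{D\le r\}$ is compact for each $r<\rho$. Its \emph{balls} are the sets
\[
B_y(r)=\{x:(x,y)\in\Omega_\rho,\ D(x,y)<r\},\qquad 0<r\le\rho .
\]
The tube is \emph{star-shaped} if, for all $y$ and $r$, the map $\beta_y$ sends $B_y(r)$ injectively onto a set that is star-shaped about $0$. The \emph{Bochner radius} $\rho(h)$ is the supremum of the radii of star-shaped tubes.
\end{defn}

We shall see that a tube is determined by its radius, that $\rho(h)>0$, and that being star-shaped amounts to a pointwise condition on $\psi$ (Lemma \ref{Criterion}). For the Fubini--Study metric $\rho(h)=\infty$. For flat tori and ball quotients, $\Omega_{\rho(h)}$ consists of the pairs whose distance is less than the injectivity radius. We write $D_r=\min(D,r)$, with $D_r=r$ outside the tube.

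Our main result is the following.

\begin{thm}\label{Main}
Let $h$ be real analytic. Then $K_k$ has an analytic expansion on the whole tube $\Omega_{\rho(h)}$. Moreover, for each $r<\rho(h)$ there is a constant $C$ such that
\begin{equation}\label{Upper}
|K_k(x,y)|\le Ck^ne^{-kD_r(x,y)/2}\qquad\text{for all }x,y\in M,\ k\ge1 .
\end{equation}
\end{thm}

Taking $N=[k/C]$ in \eqref{AE} gives the following form, which can be differentiated by Cauchy's estimates.

\begin{cor}
For each $r<\rho(h)$ there are $C,\delta>0$ such that, uniformly for $D(x,y)\le r$,
\[
K_k(x,y)=\frac{k^n}{\pi^n}\,e^{k\psi(x,\bar y)}\Big(\sum_{j=0}^{[k/C]-1}\frac{b_j(x,\bar y)}{k^j}+O(e^{-\delta k})\Big).
\]
In particular, $\frac1k\log|K_k|=-\frac D2+\frac nk\log\frac k\pi+O(k^{-2})$ there as $k\to\infty$.
\end{cor}

Our second result shows that the Bochner radius is exactly the radius up to which the expansion is stable. We use the same letter for a real analytic function and for its polarization.

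\begin{thm}\label{Optimal}
Let $h$ be real analytic and let $\Omega_\rho$ be any tube. The following are equivalent.
\begin{enumerate}
\item[(a)] $\rho\le\rho(h)$.
\item[(b)] Whenever $0<r'<r<\rho$ and $f$ is a real function on $M$ whose polarization is bounded and holomorphic on $\Omega_r$, the Bergman kernel of $he^{-tf}$ has an analytic expansion on $\Omega_{r'}$ for all real $t$ sufficiently close to $0$.
\end{enumerate}
\end{thm}

It follows that analytic continuation of the potential does not suffice, even for the leading exponential rate.

\begin{cor}\label{Counter}
There are a real analytic positive line bundle on an elliptic curve and a tube $\Omega$ on which all the $b_j$ are holomorphic, such that $\limsup\frac1k\log|K_k|>-D/2$ at some point of $\Omega$. Furthermore, $K_k$ has zeros in a fixed compact subset of $\Omega$ for infinitely many $k$.
\end{cor}

\begin{rmk}
Theorem \ref{Optimal} does not exclude that, for one particular metric, the expansion continues past $\Omega_{\rho(h)}$. For a fixed metric, Proposition \ref{Equiv} shows that it continues precisely as long as it does not meet an accumulation of zeros of $K_k$. We do not determine the best constants $C$ and $\delta$.
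\end{rmk}

\subsection{Locally analytic metrics and coverings}
In \cite{HLX} the metric is smooth on $M$ and analytic only on an open set $V$. Our result has a version in that generality. Let $W\subset V$ be open. By a \emph{star-shaped tube of radius $\rho$ over $W$} we mean a symmetric open set $\Omega\subset V\times V$, containing the diagonal of $W$, with the following properties:
\begin{itemize}
\item $E$ extends holomorphically to $\Omega$ without zeros, $E(y,x)=\overline{E(x,y)}$, and $D<\rho$;
\item $\{(x,y)\in\Omega:y\in Y,\ D\le r\}$ is compact for $Y\subset W$ compact and $r<\rho$;
\item the condition on $\beta_y$ in Definition \ref{Tube} holds for $y\in W$.
\end{itemize}

\begin{thm}\label{Local}
Let $\Omega$ be such a tube. Let $U\subset W$ be an open set such that $y_1,y_2,y_3\in W$ whenever $y_0\in U$ and $(y_j,y_{j+1})\in\Omega$ for $j=0,1,2$. Then $K_k$ has an analytic expansion on $\Omega\cap(M\times U)$. For $r<\rho$, estimate \eqref{Upper} holds for $x\in M$ and $y$ in any compact subset of $U$.
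\end{thm}

Every point of $V$ lies in such a set $U$ if $\rho$ is small.

One can also go past the injectivity radius. Let $p:\widetilde M\to M$ be a connected Galois covering with group $\Gamma$, and let $h$ be analytic. Tubes in $\widetilde M\times\widetilde M$ are defined as in Definition \ref{Tube}, except that they are $\Gamma$-invariant and $\{D\le r\}$ is compact modulo $\Gamma$.

\begin{thm}\label{Cover}
Let $\widetilde\Omega$ be a star-shaped tube of radius $\rho$ in $\widetilde M\times\widetilde M$, and let $r<\rho$. Then, uniformly in $x,y\in\widetilde M$ as $k\to\infty$,
\[
K_k(px,py)=\frac{k^n}{\pi^n}\sum_{\gamma\in\Gamma:\ \gamma x\in B_y(r)}E(\gamma x,y)^k\,\widetilde a_k(\gamma x,y)+O(k^ne^{-kr/2}),
\]
where $\widetilde a_k$ satisfies \eqref{AE} uniformly on $\{D\le r\}$.
\end{thm}

This solves Zelditch's problem almost everywhere on $M\times M$ for a class of metrics with no symmetry assumption.

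\begin{cor}\label{Abelian}
Let $M=\mathbb C^n/\Gamma$, and let $\tau$ be $\frac54$ times its Euclidean diameter. Suppose that the polarized potential on $\mathbb C^n$ extends to $\{|x-y|<\tau\}$ and satisfies $\|(\psi_{i\bar j})-I\|\le\frac15$ there, in operator norm. Then Theorem \ref{Cover} applies with $\rho=\frac45\tau^2$, and every pair of points of $M$ has a lift to $\widetilde\Omega$. Outside a locally finite union of real hypersurfaces,
\[
\lim_{k\to\infty}\frac1k\log|K_k(px,py)|=-\frac12\min_{\gamma:\ (x+\gamma,y)\in\widetilde\Omega}D(x+\gamma,y).
\]
\end{cor}

The main step is the upper bound \eqref{Upper}. We pair $K_k(\cdot,y)$ with a peak section at $x$, and move the contour of integration from the diagonal far into the tube. Good contours, and their use to change exponential weights, are due to Sj\"ostrand \cite{Sj}. Our computation near the point $x$ is the one of Berman, Berndtsson and Sj\"ostrand \cite{BBS}, and the idea of finding the Bergman kernel by inverting an operator with explicit phase underlies \cite{RSV,DHS}. The new ingredient is the global contour of Lemma \ref{Contour}. Once \eqref{Upper} is known, an interpolation argument in the style of Bernstein and Walsh carries \eqref{AE} from a small neighborhood of the diagonal to the whole tube. The theorem of \cite{RSV,De} is therefore an input to our proof of the expansion.

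\subsection{Organization of the paper}
Section \ref{SecTubes} collects the geometry of tubes, and Section \ref{SecContour} constructs the contour. The upper bound is proved in Section \ref{SecUpper} and Theorem \ref{Main} in Section \ref{SecExp}. Section \ref{SecOpt} contains the proofs of Theorem \ref{Optimal} and Corollary \ref{Counter}. The remaining statements are proved in Section \ref{SecVar}. Until then $h$ is analytic on all of $M$.

\section{Tubes and Bochner coordinates}\label{SecTubes}

We fix a symmetric function $d(x,y)$ which is smooth and positive off the diagonal, equals the Riemannian distance near the diagonal, and is constant outside a small neighborhood of it. The letters $c$ and $C$ denote positive constants which may change from line to line.

Let $\Omega$ and $\Omega'$ be tubes of radii $\rho\le\rho'$. The two extensions of $E$ agree on the component of $\Omega\cap\Omega'$ containing the diagonal. This component is closed in $\Omega$, because the sublevel sets of $D$ in $\Omega'$ are compact. Hence $\Omega\subset\Omega'$, and a tube is determined by its radius. If $\Omega_\rho$ exists and $0<r<\rho$, then $\Omega_r$ is the component of $\{D<r\}$ containing the diagonal. In a star-shaped tube the sets $\{D<r\}$ are connected, so they are star-shaped tubes. Consequently the union $\Omega_{\rho(h)}$ of all star-shaped tubes is again one.

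Where $(\psi_{i\bar j})=(\partial_{x_i}\partial_{\bar y_j}\psi)$ is invertible, we define, independently of coordinates and frames,
\[
\Delta=\sum\psi^{i\bar j}\partial_{x_i}\partial_{\bar y_j},\qquad \Sigma(F)=\sum\psi^{i\bar j}\,\partial_{x_i}F\,\partial_{\bar y_j}F,\qquad q=-\Sigma(D).
\]
The next lemma is an analogue of the classical criterion $\Real(zf'/f)\ge0$ for starlike functions.

\begin{lemma}\label{Criterion}
A tube is star-shaped if and only if $\det(\psi_{i\bar j})\ne0$ and $\Real q\ge0$ on it.
\end{lemma}

\begin{proof}
The Jacobian of $\beta_y$ is $\det(\psi_{i\bar j})$. Where it is nonzero, the real radial vector field of $T_y^{*0,1}M$ pulls back to a vector field $\xi$ in the variable $x$. Its holomorphic components are $-\sum_j\psi^{i\bar j}\partial_{\bar y_j}D$, so $\xi D=2\Real q$.

Suppose the tube is star-shaped. An injective holomorphic map between manifolds of the same dimension has nonzero Jacobian. Since all balls are star-shaped and $D>0$ on a punctured neighborhood of $y$, the function $D(\cdot,y)$ is nondecreasing along rays. Thus $\Real q\ge0$.

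Conversely, assume the two conditions. The flow of $-\xi$ preserves the compact sets $\{D\le r\}$ and multiplies $\beta$ by $e^{-t}$. Its speed is therefore $O(e^{-t})$, and as $t\to\infty$ it converges to a continuous retraction of the tube onto $\{\beta=0\}$. So this set is connected. The diagonal is open and closed in it, hence equal to it. If $\beta_y(x)=\beta_y(x')$, the flow brings both points into a neighborhood of $y$ on which $\beta_y$ is injective, so $x=x'$. The invariance of the balls under the flow says that their images are star-shaped.
\end{proof}

Near the diagonal both $D$ and $q$ equal $d^2+O(d^3)$. Hence $\rho(h)>0$.

In a star-shaped tube $\Omega_\rho$, the map $(u,v)\mapsto(u,\beta_u(v))$ is a diffeomorphism onto an open subset of $T^{*0,1}M$. We can thus define segments
\[
[u,v]_t=\beta_u^{-1}\big(t\beta_u(v)\big),\qquad 0\le t\le1,
\]
depending smoothly on $(u,v,t)$. Let $d_1$ denote the differential in the first variable, so that $d_1D(u,v)=-2\Real\beta_u(v)$. We shall use three facts:
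\begin{gather}
d_1D(u,[u,v]_t)=t\,d_1D(u,v),\label{Lin}\\
t\mapsto D(u,[u,v]_t)\ \text{ is strictly increasing if }v\ne u,\label{Mono}\\
c\,d(x,u)\le|\nabla_vD(x,v)-\nabla_vD(u,v)|\le C\,d(x,u)\quad\text{if }D(x,v),D(u,v)\le r<\rho.\label{BiLip}
\end{gather}
The first is the definition of the segment. The function in the second is real analytic, nondecreasing and not constant. The third holds because a diffeomorphism is bi-Lipschitz on compact sets.

\section{A global good contour}\label{SecContour}

\begin{lemma}\label{Contour}
Let $0<r_1<r_2<r_3<\rho(h)$. There are $c,C>0$ with the following property. Given $x,y\in M$, put
\[
A(u)=D_{r_1}(u,y),\qquad H(u,v)=D_{r_3}(x,v)-D(u,v).
\]
Then there is a smooth map $\zeta:M\setminus\{x\}\to M$, equal to the identity outside $B_x(r_3)\cup B_y(r_2)$, whose graph lies in $\{D\le r_2\}$, such that $|d\zeta(u)|\le C/d(x,u)$ and
\begin{equation}\label{Good}
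H(u,\zeta(u))\ge\big(A(x)-A(u)\big)_++c\,d(x,u).
\end{equation}
\end{lemma}

\begin{proof}
Write $d=d(x,u)$ and fix $a\in(r_1,r_2)$. We construct a flow in the variable $v$ that increases $H$, and apply it to an explicit initial map.

\emph{The flow.} Choose smooth functions $\kappa,\chi$ with values in $[0,1]$, such that $\kappa=0$ near $[0,a]$, $\kappa=1$ on $[r_2,\infty)$, $\chi=1$ near $[0,r_2]$, and $\chi=0$ near $[r_3,\infty)$. For $u\ne x$ and $v\in B_u(r_3)$ set
\[
Z=\chi\big(D_{r_3}(x,v)\big)\left(\frac{\nabla H}{|\nabla H|}-\kappa\big(D(u,v)\big)\frac{\nabla D(u,v)}{|\nabla D(u,v)|}\right),
\]
where gradients are taken in $v$. By \eqref{BiLip}, $|\nabla H|$ is comparable to $d$ on the support of the first cutoff, and $|\nabla D(u,v)|\ge c$ on the support of the second. The second $v$-derivatives of $H$ are $O(d)$ where $\chi\neq0$. Hence
\begin{equation}\label{Zbounds}
|Z|\le2,\qquad|\nabla_vZ|\le C,\qquad|\nabla_uZ|\le C/d .
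\end{equation}
If $\alpha$ is the angle between the two gradients, then
\[
ZH=\chi\,|\nabla H|\,(1-\kappa\cos\alpha)\ge0,\qquad ZD(u,\cdot)=\chi\,|\nabla D(u,\cdot)|\,(\cos\alpha-\kappa).
\]
So the forward flow preserves $\{v:D(u,v)\le r_2\}$ and never decreases $H$. It has two further properties.
\begin{enumerate}
\item[(i)] There are $t_0,c_0>0$ such that, starting from a point $v$ with $D(u,v)\le a$ and $D_{r_3}(x,v)\le r_2$, the flow increases $H$ by at least $c_0d$ in time $t_0$.
\item[(ii)] For each $\eps_0>0$ there are $T\ge t_0$ and $c_1>0$ such that, if $d\ge\eps_0$, then $H\ge c_1$ at time $T$ on every trajectory in $\{D(u,\cdot)\le r_2\}$.
\end{enumerate}
Property (i) holds because $\kappa=0$ and $\chi=1$ along such a trajectory for a fixed time. For (ii), we claim that $H$ and $ZH$ are never both $\le0$ when $D(u,v)\le r_2$. Indeed, $H\le0$ gives $D(x,v)\le D(u,v)$ and $\chi=1$. Then $ZH=0$ forces $\kappa=\cos\alpha=1$, which means that $\beta_v(x)=(1+\mu)\beta_v(u)$ for some $\mu>0$. Thus $u=[v,x]_{1/(1+\mu)}$, and \eqref{Mono} gives $D(u,v)<D(x,v)$, a contradiction. By compactness in $(x,u,v)$, we have $\max(H,ZH)\ge c_1>0$ when $d\ge\eps_0$. Since $H\ge-r_2$, property (ii) follows for any $T\ge\max(t_0,1+r_2/c_1)$.

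\emph{The initial map.} Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Fix $0<\eta\le c_0/4$ with $r_1+\eta\max d\le a$, and put
\[
\lambda(u)=\vartheta\Big(\frac{D_{r_3}(u,y)-A(x)}{\eta\,d}\Big),\qquad\zeta_0(u)=[u,y]_{\lambda(u)},
\]
with $\zeta_0(u)=u$ where $\lambda(u)=0$. If $\lambda(u)>0$ then $D(u,y)<A(x)+\eta d\le a$. So $\zeta_0$ is smooth, $D(u,\zeta_0(u))\le a$, and $|d\zeta_0|\le C/d$.

If $A(u)<A(x)$, then $D(u,y)=A(u)$ and $\zeta_0(u)=y$. Therefore
\begin{equation}\label{Case1}
H(u,\zeta_0(u))\ge A(x)-A(u).
\end{equation}
If $d$ is small and $\lambda(u)>0$, Taylor's formula at $u$ and \eqref{Lin} give
\[
H(u,\zeta_0(u))=\lambda(u)\big(D(x,y)-D(u,y)\big)+O(d^2)\ge-\eta d-Cd^2 .
\]
If $\lambda(u)=0$, then $H(u,\zeta_0(u))=D_{r_3}(x,u)\ge0$. We can thus fix $\eps_0>0$ such that
\begin{equation}\label{Case2}
H(u,\zeta_0(u))\ge-c_0d/2\qquad\text{when }d\le\eps_0 .
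\end{equation}

\emph{Conclusion.} Let $\zeta(u)$ be the image of $\zeta_0(u)$ under the flow at time $T$. The bound on $d\zeta$ follows from \eqref{Zbounds} and Gronwall's inequality. Outside $B_x(r_3)\cup B_y(r_2)$ we have $\zeta_0(u)=u$, and $Z$ vanishes at this point.

It remains to check \eqref{Good}. If $D_{r_3}(x,\zeta_0(u))>r_2$, then already
\[
H(u,\zeta_0(u))\ge r_2-D(u,\zeta_0(u))\ge r_2-a+(A(x)-A(u))_+ .
\]
Otherwise (i) applies. When $A(u)<A(x)$, we combine it with \eqref{Case1}. When $A(u)\ge A(x)$ and $d\le\eps_0$, we combine it with \eqref{Case2}. When $A(u)\ge A(x)$ and $d\ge\eps_0$, we use (ii).
\end{proof}

\section{The upper bound}\label{SecUpper}

For use in Section \ref{SecOpt}, we allow complex perturbations of the potential. If $f$ is holomorphic on $\Omega_r$, put $E_f=Ee^f$ and $\psi_f=\psi+f$, with the convention that $E_f=0$ outside $\Omega_r$. On $\Omega_r$ we have the holomorphic form of top degree
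\[
\nu_f=\frac1{n!}\Big(\frac i2\sum\partial_{u_i}\partial_{\bar v_j}\psi_f\,du_i\wedge d\bar v_j\Big)^n .
\]
For $s,s'\in H^0(M,L^k)$ we define
\begin{equation}\label{Pair}
(s,s')_f=\int_{\{v=u\}}\frac{s(u)\otimes\overline{s'(v)}}{E_f(u,v)^k}\,\nu_f .
\end{equation}
When this form is nondegenerate, we define $K_{k,f}$ by $(K_{k,f}(\cdot,y),s')_f=\overline{s'(y)}$ for all $s'$. It is obtained by inverting a Gram matrix, so it is holomorphic in $(x,\bar y)$ and in $f$. If $f$ is small and real on the diagonal, then \eqref{Pair} is the $L^2$ product of the metric $he^{-f}$, and $K_{k,f}$ is its Bergman kernel.

\begin{prop}\label{UpperProp}
Let $0<r_0<r<\rho(h)$. There are $\eps,C,k_0>0$ such that, if $f$ is holomorphic on $\Omega_r$, $|f|\le\eps$ and $k\ge k_0$, then \eqref{Pair} is nondegenerate and
\[
|K_{k,f}(x,y)|\le Ck^n\max\big(|E_f(x,y)|,e^{-r_0/2}\big)^k\qquad\text{for all }x,y\in M .
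\]
\end{prop}

\begin{proof}
Fix $r_0<r_1<r_2<r_3<r_4<r$, and a smooth cutoff $\chi$ equal to $1$ on $[0,r_3]$ and to $0$ on $[r_4,\infty)$. Fix $y$, let $A=D_{r_1}(\cdot,y)$, and define $w$ by $e^{-w/2}=\max(|E_f(\cdot,y)|,e^{-r_0/2})$. If $2\eps\le r_1-r_0$, then
\[
w=\min\big(A-2\chi(D(\cdot,y))\Real f(\cdot,y),\ r_0\big).
\]
By Cauchy's estimates $f$ is $C\eps$-Lipschitz on $\{D\le r_4\}$. Therefore
\begin{equation}\label{w}
w(x)-w(u)\le(A(x)-A(u))_++C\eps\,d(x,u).
\end{equation}

\emph{Peak sections.} For $x\in M$, trivialize $L_x$ by a unit vector and put
\[
P_x(v)=\Big(\frac k\pi\Big)^n\chi(D(x,v))\,\overline{E_f(x,v)}^{\,k},\qquad Q_x=\Pi_kP_x,\qquad R_x=P_x-Q_x .
\]
We have $|\dbar P_x|\le Ck^ne^{k\eps-kr_3/2}$. For large $k$, H\"ormander's estimate \cite{Dem} gives the same bound for $\|R_x\|_{L^2}$. The interior estimate for $\dbar$ on balls of radius $k^{-1/2}$ then gives
\begin{equation}\label{R}
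\sup|R_x|\le C\big(k^{n/2}\|R_x\|_{L^2}+\sup|\dbar R_x|\big)\le Ck^{3n/2}e^{k\eps-kr_3/2}.
\end{equation}
In particular,
\begin{equation}\label{Qy}
|Q_x(y)|\le Ck^ne^{-kw(x)/2}.
\end{equation}
For $s\in H^0(M,L^k)$ let $\|s\|_w=\sup|s|e^{kw/2}$. We claim that, for small $\eps$ and large $k$,
\begin{equation}\label{Key}
|(s,Q_x)_f-s(x)|\le\tfrac12m,\qquad\text{where }m=\|s\|_w\,e^{-kw(x)/2}.
\end{equation}
This implies that $\|s\|_w\le2\sup_xe^{kw(x)/2}|(s,Q_x)_f|$, so the form is nondegenerate. Taking $s=K_{k,f}(\cdot,y)$ and using \eqref{Qy} then proves the proposition.

\emph{Deformation of the contour.} Let $\zeta$ and $\vartheta$ be as in Lemma \ref{Contour} and its proof, and write $d=d(x,u)$. Put
\[
\zeta_k(u)=[u,\zeta(u)]_{\vartheta(2-kd)} .
\]
This map is the identity for $d\le1/k$, so it is smooth on $M$. It satisfies $|d\zeta_k|\le C/d$ and $D(u,\zeta_k(u))\le D(u,\zeta(u))$. It equals $\zeta$ for $d\ge2/k$. Since both sides of \eqref{Good} are $O(d)$, it satisfies \eqref{Good} up to an error $C/k$.

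The integrand of \eqref{Pair} is a closed form, and the homotopy $[u,\zeta_k(u)]_t$ stays in $\{D\le r_2\}$. By Stokes' theorem we may therefore compute $(s,Q_x)_f$ on the graph $v=\zeta_k(u)$. On the graph, $\nu_f=O(d^{-n})\,dV(u)$, and $d^{-n}$ is integrable. Only after this deformation do we split $Q_x$ into $P_x-R_x$.

By \eqref{Good} and the Lipschitz continuity of $A$, on the graph we have
\[
r_3-D(u,v)-(A(x)-A(u))_+\ge\max(c\,d,\ r_3-r_2-Cd)\ge c'>0 .
\]
Together with \eqref{w} and \eqref{R}, this shows that $R_x$ contributes $O(e^{-ck})m$ if $\eps$ is small. For $P_x$, we use \eqref{Good}, \eqref{w} and $|f(x,v)-f(u,v)|\le C\eps d$. For small $\eps$ they give
\begin{equation}\label{Decay}
|s(u)|\,|P_x(v)|\,|E_f(u,v)|^{-k}\le Cm\,k^ne^{-ckd}
\end{equation}
on the graph. So, up to $O(e^{-ck})m$, we may restrict $u$ to a small fixed coordinate ball $|z|\le\eta$ centered at $x$. There $\chi(D(x,v))=1$.

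\emph{The local integral.} Write $s=\sigma(z)e_L^k$, where $e_L(x)$ is the chosen unit vector, and put
\[
\theta(z,\bar v)=\int_0^1(\partial_z\psi_f)(tz,\bar v)\,dt,\qquad\nu'=\frac1{n!}\Big(\frac i2\sum dz_j\wedge d\theta_j\Big)^n .
\]
The function $\theta$ does not depend on the frame used near $v$. The integral is now $(k/\pi)^n\int\sigma e^{-kz\cdot\theta}\nu_f$. The holomorphic forms $\nu_f$ and $\nu'$ have the same coefficient at $z=0$, so their difference on the graph is $O(|z|^{1-n})\,dV$. By \eqref{Decay}, replacing $\nu_f$ by $\nu'$ produces an error of at most
\[
Cm\,k^n\int_{\mathbb C^n}|z|^{1-n}e^{-ck|z|}\le Cm/k .
\]
Finally, as in \cite{BBS}, deform the contour $\theta=\theta(z)$ into $\theta(z)+\Lambda\bar z$, and let $\Lambda\to\infty$ with $k$ fixed. The integral of $(k/\pi)^n\sigma e^{-kz\cdot\theta}\nu'$ over the new contour tends to $\sigma(0)=s(x)$, because $(k\Lambda/\pi)^ne^{-k\Lambda|z|^2}$ is an approximate identity. By \eqref{Decay}, the lateral boundary over $|z|=\eta$ contributes at most
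\[
Cm\,k^ne^{-ck\eta}\int_0^\infty(1+\Lambda)^{n-1}e^{-k\Lambda\eta^2}\,d\Lambda .
\]
Altogether $(s,Q_x)_f=s(x)+O(1/k)m$, which proves \eqref{Key}.
\end{proof}

\section{From the upper bound to the expansion and the proof of Theorem \ref{Main}}\label{SecExp}

We use the two constants theorem in the following form. Let $X$ be a connected complex manifold, $X_0\subset X$ a nonempty open set and $Y\subset X$ a compact set. Then there are $\mu\in(0,1)$ and a compact set $Y'\subset X$ such that
\[
\sup_Y|F|\le\Big(\sup_{X_0}|F|\Big)^\mu\Big(\sup_{Y'}|F|\Big)^{1-\mu}
\]
for all holomorphic $F$ on $X$.

\begin{lemma}\label{Propagate}
Let $a_k$ be holomorphic functions on $X$ which are $O(e^{\eps k})$ on compact sets for every $\eps>0$. Suppose that \eqref{AE} holds on a coordinate ball $X_0\Subset X$. Then the $b_j$ extend holomorphically to $X$, and \eqref{AE} holds on each compact subset of $X$.
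\end{lemma}

\begin{proof}
Let $Y$ be the closure of a relatively compact domain containing $X_0$, and let $\Lambda$ be a large integer. For $N\ge1$ let $p_N(t)$ be the polynomial of degree less than $N$ that takes the value $a_k$ at $t=1/k$ for $k=\Lambda(N+i)$, $0\le i<N$. Its coefficients are holomorphic on $X$. Put $p_0=0$. For $|t|\le1/(\Lambda N)$, the sum of the moduli of the Lagrange polynomials is at most
\[
\sum_{i=0}^{N-1}\prod_{j\ne i}\frac{8N}{|i-j|}=\frac{(16N)^{N-1}}{(N-1)!}\le50^N .
\]
So on this disc $p_N=O(51^N)$ on compact subsets of $X$. On $X_0$, \eqref{AE} gives
\[
\Big|p_N(t)-\sum_{j<N}b_jt^j\Big|\le C(50C/\Lambda)^N .
\]
It follows that the holomorphic functions
\[
p_{N+1}(t)-p_N(t)\quad\Big(|t|\le\frac1{\Lambda(N+1)}\Big),\qquad\quad a_k-p_N(1/k)\quad\big(N=[k/\Lambda]\big)
\]
are $O((50C/\Lambda)^N)$ on $X_0$ and $O(51^N)$ on compact sets. By the two constants theorem, we can fix $\Lambda$ so large that they are bounded by $C_12^{-N}$ on $Y$.

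Write $p_{N+1}-p_N=\sum_{j\le N}c_{N,j}t^j$. Cauchy's estimates give $|c_{N,j}|\le C_12^{-N}(\Lambda(N+1))^j$ on $Y$. Hence $\sum_Nc_{N,j}$ converges uniformly on $Y$. Its sum equals $b_j$ on $X_0$, and provides the extension. With $N_0=[k/\Lambda]$ we have, for every $J\ge0$,
\[
a_k-\sum_{j<J}\frac{b_j}{k^j}=\big(a_k-p_{N_0}(1/k)\big)+\sum_{N<N_0}\sum_{j\ge J}\frac{c_{N,j}}{k^j}-\sum_{N\ge N_0}\sum_{j<J}\frac{c_{N,j}}{k^j}.
\]
The number $\Lambda(N+1)/k$ is at most $1$ for $N<N_0$, and exceeds $1$ for $N\ge N_0$. So the right side is bounded by
\[
C_1\sum_{N\ge0}(N+2)\,2^{-N}\Big(\frac{\Lambda(N+1)}k\Big)^J\le\frac{C_2^{J+1}J!}{k^J}.\qedhere
\]
\end{proof}

\begin{prop}\label{Equiv}
Let $h$ be analytic near $p$. Let $X\subset M\times M$ be a connected open neighborhood of $(p,p)$ to which $E$ extends holomorphically without zeros. The following are equivalent.
\begin{enumerate}
\item[(i)] $K_k$ has an analytic expansion on $X$.
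\item[(ii)] Each compact subset of $X$ is free of zeros of $K_k$ for large $k$.
\item[(iii)] $\limsup\frac1k\log|K_k|\le-D/2$ at each point of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
If (i) holds, then $a_k\to1$ locally uniformly, which gives (ii). The functions $\frac1k\log|a_k|$ are plurisubharmonic. They are locally uniformly bounded above, since $|K_k|\le Ck^n$, and they tend to $0$ near $(p,p)$. Under (ii) they are eventually pluriharmonic on each relatively compact domain. By Harnack's inequality and unique continuation, they then tend to $0$ on $X$, which gives (iii). Under (iii), Hartogs' lemma shows that $a_k=O(e^{\eps k})$ on compact sets for every $\eps>0$. Since \eqref{AE} holds near $(p,p)$, Lemma \ref{Propagate} gives (i).
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Estimate \eqref{Upper} is the case $f=0$ of Proposition \ref{UpperProp}; the finitely many $k<k_0$ are absorbed into $C$. It implies condition (iii) of Proposition \ref{Equiv} on $\Omega_{\rho(h)}$. \qed

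\section{Optimality of the Bochner radius}\label{SecOpt}

\subsection{Proof of Theorem \ref{Optimal}}
Assume (a), and choose $r'<r_0<r$. For small real $t$ we have $|E_{tf}|\ge e^{-r_0/2}$ on $\Omega_{r'}$. Proposition \ref{UpperProp} gives $|K_{k,tf}/E_{tf}^k|\le Ck^n$ there. So (b) follows from Proposition \ref{Equiv}, applied to the metric $he^{-tf}$.

Now assume (b), and suppose that $\rho>\rho(h)$. Each $\beta_y$ is injective on $B_y(\rho(h))$, and maps a small neighborhood of $y$ onto a neighborhood of $0$ of uniform size. Hence $\beta\ne0$, and so $dD\ne0$, on the compact set $\partial\Omega_{\rho(h)}$. A slightly larger tube is therefore obtained by attaching a collar. Since (b) is preserved when $\rho$ decreases, we may assume that $D>0$ off the diagonal and that $\Omega_r=\{D<r\}$ for all $r<\rho$. We shall verify the conditions of Lemma \ref{Criterion} on $\Omega_\rho$, which is a contradiction.

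Note that (b) with $f=0$ gives $a_k\to1$ locally uniformly on $\Omega_\rho$. We write $\|f\|_r=\sup_{\Omega_r}|f|$.

\medskip\noindent\emph{Step 1: linearization.} For $f\in H^\infty(\Omega_r)$ put
\[
\mathcal T_kf(x,y)=\Big(\frac\pi k\Big)^nE(x,y)^{-k}\int_MK_k(x,u)\Big(f-\frac{\Delta f}k\Big)(u,u)\,K_k(u,y)\,dV(u),
\]
where the fibers at $u$ are contracted using $h^k$. We claim that for $r<\rho$, $Y\subset\Omega_r$ compact and $\eps>0$,
\begin{equation}\label{Linear}
\sup_Y|\mathcal T_kf|\le Ce^{\eps k}\|f\|_r .
\end{equation}
By the uniform boundedness principle it suffices to prove this with $C$ depending on $f$. Splitting $f$ by means of the involution $f\mapsto\overline{f(y,x)}$, we may assume that it is real on the diagonal.

Apply Proposition \ref{UpperProp} in a small tube. It shows that, for large $k$, the kernel $K_{k,tf}$ is holomorphic in $t$ on a fixed complex disc, and is $O(e^{Ck})$ there. Thus the subharmonic functions
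\[
\ell_k(t)=\frac1k\log\sup_Y\big|K_{k,tf}/E_{tf}^k\big|
\]
are uniformly bounded above. After shrinking the disc, (b) gives $\limsup\ell_k\le0$ on its real diameter. Comparison with harmonic measure on the two half discs gives $\limsup\ell_k(t)\le C|t|$. By Hartogs' lemma, $\ell_k\le\eps$ on a fixed smaller disc for large $k$. On the other hand, differentiating the inverse of the Gram matrix gives
\[
\frac{\partial}{\partial t}\Big|_{t=0}\frac{K_{k,tf}}{E_{tf}^k}=k\Big(\frac k\pi\Big)^n(\mathcal T_kf-fa_k).
\]
Now \eqref{Linear} follows from Cauchy's estimate in $t$.

\medskip\noindent\emph{Step 2: $\det(\psi_{i\bar j})$ has no zeros.} By \cite{Lu}, $b_1=-\frac12\Delta\log\det(\psi_{i\bar j})$. Its linearization with respect to $\psi$ is a differential operator $\mathcal L$ with meromorphic coefficients and principal part $-\frac12\Delta^2$.

Let $f$ be holomorphic on $\Omega_\rho$ and real on the diagonal. By (b), the coefficient $b_1$ of $\psi+tf$ is holomorphic on any given $\Omega_{r'}$ for small real $t$. Represent it by Cauchy's formula over small circles avoiding $\{\det(\psi_{i\bar j})=0\}$, and differentiate at $t=0$. We find that $\mathcal Lf$ is holomorphic. By linearity this holds for all $f\in\mathcal O(\Omega_\rho)$. Therefore
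\[
\sum_{j=0}^4\binom4j(-f)^{4-j}\mathcal L(f^j)=-12\,\Sigma(f)^2
\]
is holomorphic. So the meromorphic function $\Sigma(f)$ is locally bounded, hence holomorphic. If $L^m$ is very ample, the functions $s(x)\otimes\overline{s'(y)}/E(x,y)^m$ with $s,s'\in H^0(M,L^m)$ provide local coordinates at each point of $\Omega_\rho$. Polarizing the quadratic form $\Sigma$, we conclude that its coefficients $\psi^{i\bar j}$ are holomorphic. Thus $(\psi_{i\bar j})$ is invertible everywhere.

\medskip\noindent\emph{Step 3: localization of $\mathcal T_k$.} Let $P=(x,y)$ vary in a small product chart of $\Omega_r$. For $(u,v)$ near $P$ put
\[
z=u-x,\qquad\theta=\int_0^1\big(\partial_x\psi(x+tz,\bar v)-\partial_x\psi(x+tz,\bar y)\big)\,dt .
\]
By Step 2, $(z,\theta)$ are holomorphic coordinates centered at $P$. They depend holomorphically on $P$, and
\[
e^{-z\cdot\theta}=\frac{E(x,v)E(u,y)}{E(x,y)E(u,v)} .
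\]
For small $\eta>0$, and with $\nu_0$ as in Section \ref{SecUpper}, define
\begin{equation}\label{Ik}
\mathcal I_kf(P)=\Big(\frac k\pi\Big)^n\int_{\theta=\bar z,\ |z|\le\eta}e^{-kz\cdot\theta}a_k(x,v)\,a_k(u,y)\Big(f-\frac{\Delta f}k\Big)(u,v)\,\nu_0 .
\end{equation}
This function is holomorphic in $P$ and is $O(\|f\|_r)$. A change of chart replaces the contour by another graph over $z$ on which $\Real z\cdot\theta\ge c|z|^2$. By Stokes' theorem and linear interpolation in $\theta$, a change of chart or of $\eta$ alters $\mathcal I_kf$ only by $O(e^{-ck})\|f\|_r$.

We claim that each point of $\Omega_r$ has a neighborhood on which
\begin{equation}\label{Loc}
|\mathcal T_kf-\mathcal I_kf|\le Ce^{-ck}\|f\|_r .
\end{equation}
Suppose first that $P$ is close to the diagonal. By \eqref{Upper}, the region $|z|\ge\eta$ contributes $O(e^{-ck})\|f\|_r$ to $\mathcal T_kf$. What remains is the integral \eqref{Ik} taken over the contour $v=u$, on whose boundary $\Real z\cdot\theta\ge c$. The same interpolation proves \eqref{Loc}. So the set of points near which \eqref{Loc} holds is open and nonempty. It is also closed, by the two constants theorem in a chart and \eqref{Linear} with $\eps$ small. As $\Omega_r$ is connected, the claim follows.

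\medskip\noindent\emph{Step 4: $\Real q\ge0$.} Suppose that $\Real q(x,y)<0$. Let $s=K_m(\cdot,x)$ and $s'=K_m(\cdot,y)$, and let $x_0$ and $y_0$ be points where $|s|$ and $|s'|$ attain their maxima. By Theorem \ref{Main}, $(x_0,y_0)\to(x,y)$ as $m\to\infty$. Fix $m$ such that $P_0=(x_0,y_0)$ lies in $\Omega_\rho$ and $\Real q(P_0)<0$. Then $dD(P_0)\ne0$, so $P_0\in\partial\Omega_{r_0}$, where $r_0=D(P_0)$. Let $F$ be the multiple of $s(u)\otimes\overline{s'(v)}/E(u,v)^m$ with $F(P_0)=1$, and let $g=\log F$ near $P_0$. Since $|F|^2$ is proportional to $|s(u)|^2|s'(v)|^2e^{mD(u,v)}$, we have
\[
\|F\|_{r_0}\le1,\qquad\Sigma(g)(P_0)=m^2\,\Sigma(D)(P_0)=-m^2q(P_0).
\]

Let $\lambda$ be the reciprocal of a large integer, let $k$ run through the multiples of that integer, and take $f=F^{\lambda k}$. Then
\[
f-\Delta f/k=e^{k\lambda g}\big(1-\lambda\Delta g-k\lambda^2\Sigma(g)\big).
\]
For $P$ near $P_0$, the phase $\lambda g-z\cdot\theta$ in \eqref{Ik} has a nondegenerate critical point, given by $z=\lambda\partial_\theta g$ and $\theta=\lambda\partial_zg$. Since $\partial_zg\cdot\partial_\theta g=\Sigma(g)$ at $P$, the critical value is
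\[
S(P)=\lambda g(P)+\lambda^2\Sigma(g)(P)+O(\lambda^3).
\]
Thus $\Real S(P_0)>0$ for small $\lambda$. Fix $r\in(r_0,\rho)$. As $\|f\|_r\le e^{C\lambda k}$, we can fix $\lambda$ so small that, in addition, the right side of \eqref{Loc} stays bounded near $P_0$. Next choose $P\in\Omega_{r_0}$ near $P_0$ with $\Real S(P)>0$.

Translate the contour in \eqref{Ik} by $O(\lambda)$ so that it passes through the critical point. For small $\lambda$ the boundary terms are exponentially small, and on the new contour the real part of the phase has a unique, nondegenerate maximum at that point. The saddle point method gives
\[
\mathcal T_kf(P)=k\,e^{kS(P)}(\alpha+o(1)),
\]
where $\alpha\ne0$ because $\Sigma(g)\ne0$ near $P_0$. This contradicts \eqref{Linear} for the radius $r_0$, and completes the proof. \qed

\subsection{Proof of Corollary \ref{Counter}}
The curve $M=\mathbb C/(\mathbb Z+i\pi\mathbb Z)$ has area $\pi$, so it carries a line bundle with potential $|x|^2$. Put $\tau=1/4$. For a large integer $N$ let
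\[
G(s)=c_N\exp\big(4e^{-\pi N\tau}\cos\pi Ns\big),
\]
where $c_N\to1$ is chosen so that $G$ has mean $1$ on $\mathbb R$. Let $\varphi$ be the entire function of period $2/N$ and mean zero with $\varphi''=G-1$. We use the metric $h$ with polarized potential $\psi=x\bar y+\varphi(x+\bar y)$. Then $\psi_{1\bar1}=G(x+\bar y)$ never vanishes, and is positive on the diagonal.

On the strip $|\Imag s|\le\tau+1/N$, the functions $G$ and $1/G$ are bounded independently of $N$. Integration over horizontal periods gives $\varphi'=O(N^{-1})$ and $\varphi=O(N^{-2})$ there. So for $|x-y|\le\tau+1/N$,
\[
D=|x-y|^2+O(N^{-2}),\qquad q=\frac{|x-y|^2+O(N^{-1})}{G(x+\bar y)} .
\]
Hence there is a tube of radius $\rho=(\tau+\frac1{2N})^2$, and it contains $\{|x-y|\le\tau\}$. At $y=\frac1{4N}$ and $x=y+i\tau$ we have $G\to e^{-2i}$, so $\Real q\to\tau^2\cos2<0$. Thus $\rho>\rho(h)$ for large $N$.

By Theorem \ref{Optimal}, there are $r'<r<\rho$, a function $f$, and arbitrarily small real $t$, such that the kernel of $he^{-tf}$ has no analytic expansion on $\Omega_{r'}$. For small $t$, this metric has a tube $\Omega$ of radius $(r+r')/2$ containing $\Omega_{r'}$, and $(\psi+tf)_{1\bar1}\ne0$ on $\Omega$. Its coefficients $b_j$ are polynomials in the curvature and its covariant derivatives \cite{Lu}, so they are holomorphic on $\Omega$. Both assertions now follow from Proposition \ref{Equiv}. \qed

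\section{Locally analytic metrics and coverings}\label{SecVar}

We keep the notation of the proof of Proposition \ref{UpperProp}, with $f=0$. Thus $w=D_{r_0}(\cdot,y)$.

\subsection{Proof of Theorem \ref{Local}}
Let $y$ vary in a compact set $Y_0\subset U$, and put
\[
Y_{j+1}=\{x:\ (x,u)\in\Omega\text{ and }D(x,u)\le r_4\text{ for some }u\in Y_j\}.
\]
Then $Y_0\subset Y_1\subset Y_2\subset Y_3$ are compact subsets of $W$. The proofs of Lemma \ref{Contour} and of \eqref{Key} move the contour only over $B_x(r_3)\cup B_y(r_2)$, and use only Bochner coordinates centered in this set. For $x\in Y_2$ this set lies in $Y_3$. So \eqref{Qy} and \eqref{Key} hold for $x\in Y_2$, with the same proofs.

For $x\notin Y_2$ we choose $Q_x$ differently. The open set $O=\bigcup_{v\in Y_1}B_v(r_3)$ has positive distance from $M\setminus Y_2$. Define
\[
\delta(v)=\frac{r_0}{r_3}\min_{u\notin O}D_{r_3}(u,v)\quad(v\in W),\qquad\delta=0\quad\text{outside }O .
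\]
This function is continuous and nonnegative, and equals $r_0$ on $Y_1$. Hence $w+\delta\ge r_0$ on $M$. Each function $\phi-D_{r_3}(u,\cdot)$ is plurisubharmonic on $W$, because $\phi-D(u,\cdot)$ is pluriharmonic. Therefore the metric $he^{\delta}$ has curvature at least $(1-r_0/r_3)\omega$.

Take coordinates $z$ which are orthonormal at $x$, and a frame $e_L$ with $\phi=|z|^2+O(|z|^3)$. Put $P_x=(k/\pi)^n\chi_0(|z|)e_L^k$, where $\chi_0$ is a fixed cutoff, equal to $1$ near $0$, whose support is so small that $P_x$ vanishes on $O$. By the $L^2$ estimate for $\dbar$ with plurisubharmonic weights \cite{Dem}, there is $R_x$ with $\dbar R_x=\dbar P_x$ and
\[
\int_M|R_x|^2e^{k\delta}\,dV\le Ce^{-ck}.
\]
Let $Q_x=P_x-R_x$. Since $R_x$ is holomorphic near $y$ and $\delta=r_0$ there, the mean value inequality gives \eqref{Qy}. Since $w+\delta\ge r_0=w(x)$, the Cauchy--Schwarz inequality gives $(s,R_x)=O(e^{-ck})m$. Finally, $|s|\le m$ on the support of $P_x$. Replacing $\phi$ by $|z|^2$ and $dV$ by Lebesgue measure, and using the mean value property, we get
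\[
|(s,P_x)-s(x)|\le Cm\,e^{-ck}+Cm\,k^n\int_{\mathbb C^n}(k|z|^3+|z|)e^{-k|z|^2/4}\le Cm\,k^{-1/2}.
\]
So \eqref{Key} holds for these $x$ as well, and \eqref{Upper} follows as before. The balls are connected, so every component of $\Omega\cap(M\times U)$ meets the diagonal. Proposition \ref{Equiv} now gives the expansion. \qed

\subsection{Proof of Theorem \ref{Cover}}
Let $\widetilde K_k=(k/\pi)^nE^k\widetilde a_k$ be the $L^2$ Bergman kernel of $\widetilde M$. Ma and Marinescu \cite[Theorems 0.1 and 0.2]{MM} proved that for large $k$,
\begin{equation}\label{MM}
|\widetilde K_k(x,y)|\le Ck^ne^{-c\sqrt k\,\mathrm{dist}(x,y)},\qquad K_k(px,py)=\sum_{\gamma\in\Gamma}\widetilde K_k(\gamma x,y);
\end{equation}
see also \cite{LZ}.

We apply Sections \ref{SecContour} and \ref{SecUpper} on $\widetilde M$ to the bounded section $s=\widetilde K_k(\cdot,y)$. The function $d$ is again chosen bounded, and all constants are uniform by cocompactness. Finiteness of the volume was used only in integrating over the complement of $B_x(r_4)\cup B_y(r_2)$. There the contour is the diagonal and $P_x=0$, so this part is at most $\|s\|_{L^2}\|R_x\|_{L^2}\le Ck^{3n/2}e^{-kr_3/2}$. We obtain $\|s\|_w\le\frac12\|s\|_w+Ck^n$. Thus \eqref{Upper} holds for $\widetilde K_k$ and every radius less than $\rho$.

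Let $r<r'<\rho$. If $\gamma x\notin B_y(r')$, a geometric mean of the two upper bounds gives
\[
|\widetilde K_k(\gamma x,y)|\le Ck^ne^{-kr/2}e^{-c\sqrt k\,\mathrm{dist}(\gamma x,y)} .
\]
Orbits of $\Gamma$ grow at most exponentially, so these terms sum to $O(k^ne^{-kr/2})$ for large $k$. The same bound holds for the boundedly many terms with $\gamma x\in B_y(r')\setminus B_y(r)$. This proves the formula.

Taking $r$ small, we see that $\widetilde a_k-a_k=O(e^{-ck})$ near the diagonal. Since $e^{-ck}\le N!/(ck)^N$, the functions $\widetilde a_k$ satisfy \eqref{AE} there. Lemma \ref{Propagate} and $\Gamma$-invariance extend \eqref{AE} to $\{D\le r\}$ for every $r<\rho$. \qed

\subsection{Proof of Corollary \ref{Abelian}}
Put $z=x-y$ and $\Psi=(\psi_{i\bar j})$. We have
\[
D(x,y)=\int_0^1\!\!\int_0^1z^{T}\,\Psi(y+sz,\bar y+t\bar z)\,\bar z\,ds\,dt,
\]
so $\frac45|z|^2\le D\le\frac65|z|^2$. Hence there is a tube $\widetilde\Omega$ of radius $\frac45\tau^2$, and it contains $\{|z|^2<\frac23\tau^2\}$. As $\frac23\cdot\frac{25}{16}>1$, it contains a lift of every pair of points of $M$.

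Next, $q=z^T\Psi_1\Psi^{-1}\Psi_2\bar z$, where $\Psi$ is evaluated at $(x,\bar y)$ and
\[
\Psi_1=\int_0^1\Psi(y+sz,\bar y)\,ds,\qquad\Psi_2=\int_0^1\Psi(x,\bar y+t\bar z)\,dt .
\]
The identity
\[
\Psi_1\Psi^{-1}\Psi_2=\Psi_1+\Psi_2-\Psi+(\Psi_1-\Psi)\Psi^{-1}(\Psi_2-\Psi)
\]
gives $\|\Psi_1\Psi^{-1}\Psi_2-I\|\le\frac35+\frac4{25}\cdot\frac54=\frac45$. So $\Real q\ge0$. Lemma \ref{Criterion}, whose proof applies on the covering, shows that $\widetilde\Omega$ is star-shaped.

Theorem \ref{Cover} now gives the stated limit wherever the minimum is attained by a single $\gamma$. Since $\beta_y$ is injective, the difference $D(x+\gamma,y)-D(x+\gamma',y)$ has nonzero differential for $\gamma\ne\gamma'$. The remaining pairs therefore lie in a locally finite union of real hypersurfaces. \qed

\end{document}
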